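\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\intr}{int}

\title{Regularity via a supporting hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of the geometry of a subequation is needed to bound the Hessian of a solution? Pidaparthy--Rubinstein recently proved a global $C^2$ estimate for smooth, convex, non-degenerate subequations whose symmetries act transitively on the sphere. We give a short, self-contained proof. The normal-normal estimate comes from one comparison, at an arbitrary boundary point, using one supporting hyperplane. This replaces the signed distance, the conormal subequation, and Trudinger's minimum point argument. It also removes the smoothness assumption on the subequation.
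\end{abstract}

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{eq:bvp}
D^2u\in\partial F\quad\text{on }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\RR^n$ is a bounded domain and $F$ is a set of symmetric matrices.

\subsection{Background}

Following Harvey--Lawson \cite{HL}, a closed set $\varnothing\ne F\subsetneq\Sym^2(\RR^n)$ is a \emph{subequation} if $A+P\in F$ whenever $A\in F$ and $P\ge0$. It is \emph{non-degenerate} \cite{PR} if moreover $A+P\in\intr F$ whenever $P\ne0$. It is \emph{$G$-invariant}, for a group $G\subset O(n)$, if $g^TFg=F$ for all $g\in G$.

A \emph{defining function} is a function $\rho_0$ on $\Ob$ that is negative on $\Omega$ and satisfies $\rho_0=0$, $D\rho_0\neq0$ on $\partial\Omega$. The boundary is \emph{strictly $\vec F$-convex} if, for each $x\in\partial\Omega$, the quadratic form $D^2\rho_0(x)$ agrees on $T_x\partial\Omega$ with a matrix $B_x$ such that
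\begin{equation}\label{eq:Fconvex}
t(B_x-\eta I)\in F\qquad\text{for some $\eta>0$ and all large $t$.}
\end{equation}
The choice of $\rho_0$ does not matter, since its Hessian on $T_x\partial\Omega$ is $|D\rho_0|$ times the second fundamental form.

\subsection{Results}

\begin{theorem}[A priori estimates]\label{thm:main}
Let $G\subset O(n)$ act transitively on $S^{n-1}$, and let $F$ be a convex, non-degenerate, $G$-invariant subequation. Let $\Omega$ be a bounded domain with $C^4$, strictly $\vec F$-convex boundary, and let $\varphi\in C^4(\Ob)$. Then every solution $u\in C^2(\Ob)$ of \eqref{eq:bvp} satisfies
\[
\|u\|_{C^2(\Ob)}\le C(n,\Omega,F,\|\varphi\|_{C^4}).
\]
\end{theorem}

With the further assumptions that $\partial F$ is $C^2$ and $u\in C^4(\Ob)$, this is the main theorem of Pidaparthy--Rubinstein \cite[Theorem 1.6]{PR}. The proof is in \S\S\ref{sec:F}--\ref{sec:normal}. It quotes no result about elliptic equations: each comparison rests on the sign of the Hessian at an interior maximum. In \S\ref{sec:existence} we add Evans--Krylov theory to recover \cite[Corollary 1.7]{PR} and extend it to non-smooth $F$.

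\begin{corollary}[Existence]\label{cor:existence}
For $F,\Omega,\varphi$ as in Theorem \ref{thm:main}, problem \eqref{eq:bvp} has a unique solution $u\in C^{2,\alpha}(\Ob)$, where $\alpha=\alpha(n,\Omega,F,\|\varphi\|_{C^4})\in(0,1)$. If $\partial F$ is $C^3$ and $\partial\Omega,\varphi$ are $C^5$, then $u\in C^{4,\alpha}(\Ob)$.
\end{corollary}

\subsection{The new ingredient}

The difficult part of Theorem \ref{thm:main} is the upper bound for $u_{\nu\nu}(x_0)$, where $\nu$ is the unit normal at $x_0\in\partial\Omega$. Take a hyperplane supporting $F$ at the matrix $D^2u(x_0)$ itself. Let $a$ be its inward normal, scaled to have trace one, and put $\eps^2=\langle a\nu,\nu\rangle$.

From $a$ we build an explicit function $v$, with bounded Hessian, such that $u-v$ has an interior maximum. There $D^2v\in F$, so non-degeneracy can be applied to the bounded matrix $D^2v$ in place of the uncontrolled matrix $D^2u$. The result is
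\[
\eps^2u_{\nu\nu}(x_0)\le C\eps-\delta,
\]
with $C,\delta>0$ independent of $u$. Whatever the value of $\eps$, this gives $u_{\nu\nu}(x_0)\le C^2/(4\delta)$.

\subsection{Comparison to previous works}

The normal estimate in \cite{PR} follows Trudinger \cite{T}, whose method is also used by Guan \cite{G}. One projects $F$ to a conormal subequation, identifies the signed distance to its boundary with a limit operator, and minimizes that distance along $\partial\Omega$. After two case distinctions, a barrier for the differentiated equation bounds the Hessian at the minimum point, and the bound is then transferred to the other points \cite[\S\S3, 4, 9]{PR}. Proposition \ref{prop:normal} replaces all of these steps.

Its closest ancestor is the older barrier of Caffarelli--Nirenberg--Spruck \cite[\S6]{CNS}, used again by Li \cite{Li} and Yuan \cite{Y}. The shape of $v$, and the idea of rotating a supporting plane along the boundary, come from there. In those works the plane supports the projection of the admissible cone, and a bound for $u_{\nu\nu}$ follows under an extra growth hypothesis on the operator. Trudinger introduced his method to remove that hypothesis. Our observation is that the older barrier needs neither the hypothesis nor the projection if the plane supports $F$ at $D^2u(x_0)$.

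The other ingredients are known, and we prove them in the form needed. The treatment of a convex equation through its supporting hyperplanes is as in Krylov \cite{K95}. Lemma \ref{lem:rho} is a version of \cite[Theorem 5.12]{HL}. Lemma \ref{lem:max} is the usual difference quotient argument, cf.\ \cite{CC}. Proposition \ref{prop:mixed} is the infinitesimal rotation argument of \cite[\S5]{CNS}, whose extension to transitive groups is due to \cite[\S8]{PR}.

\section{Non-degenerate invariant subequations}\label{sec:F}

From now on $F,\Omega,\varphi,u$ are as in Theorem \ref{thm:main}. For matrices, $\langle A,B\rangle=\tr(AB)$, and $|A|$ is the operator norm.

\subsection{Normals}

Let $\ncal$ be the closure of the set of $a\in\Sym^2(\RR^n)$ such that $\tr a=1$ and $\langle a,\cdot\,\rangle$ is bounded below on $F$. As $F$ is a subequation, every $a\in\ncal$ satisfies $0\le a\le I$. Thus $\ncal$ is compact and $G$-invariant, and
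\begin{equation}\label{eq:elementary}
|\langle a,B\rangle|\le|B|,\qquad |a\xi|^2\le\langle a\xi,\xi\rangle,\qquad\forall\,a\in\ncal.
\end{equation}
For $A\in\partial F$, the supporting hyperplane theorem gives $a\ne0$ with
\begin{equation}\label{eq:support}
\langle a,B\rangle\ge\langle a,A\rangle,\qquad\forall\,B\in F.
\end{equation}
The inequality is strict for $B\in\intr F$. Taking $B=A+\xi\xi^T$ shows that $a>0$. We scale so that $\tr a=1$, and call such an $a\in\ncal$ a \emph{normal at $A$}. Fix once and for all a point $A_0\in\partial F$ and a normal $a_0$ at $A_0$.

The matrices $B+\xi\xi^T$ with $B\in F$, $|B|\le R$, $|\xi|=1$ form a compact subset of $\intr F$. Hence for each $R$ there is $\delta(R)>0$ such that
\begin{equation}\label{eq:nondeg}
B\in F,\quad|B|\le R,\quad|\xi|=1\qquad\Longrightarrow\qquad B+\xi\xi^T-\delta(R)I\in F.
\end{equation}

\subsection{Symmetries}

We may take $G$ to be the group of all orthogonal matrices preserving $F$. This is a compact Lie group determined by $F$; let $\mathfrak g$ be its Lie algebra. The orbit map $g\mapsto ge_n$ is onto $S^{n-1}$ and has constant rank, so it is a submersion. It therefore has a smooth section over a closed spherical cap $V$ centered at $e_n$:
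\begin{equation}\label{eq:section}
\gamma:V\to G,\qquad\gamma(\xi)e_n=\xi,\qquad\gamma(e_n)=I.
\end{equation}
For $w\perp e_n$, the skew-symmetric matrix $Q=d\gamma_{e_n}(w)$ satisfies
\begin{equation}\label{eq:Q}
Q\in\mathfrak g,\qquad Qe_n=w,\qquad|Q|\le C(G)|w|.
\end{equation}

\section{Barriers}\label{sec:barriers}

\begin{lemma}\label{lem:rho}
There is a defining function $\rho\in C^4(\Ob)$ such that
\begin{equation}\label{eq:rho}
\langle a,D^2\rho\rangle\ge1\quad\text{on }\Ob,\qquad\forall\,a\in\ncal.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_0$ be any $C^4$ defining function. Suppose $a\in\ncal$ and $\langle aD\rho_0,D\rho_0\rangle=0$ at some $x\in\partial\Omega$. Then $aD\rho_0(x)=0$, so $\langle a,D^2\rho_0(x)\rangle=\langle a,B_x\rangle\ge\eta>0$ by \eqref{eq:Fconvex}. By compactness of $\ncal\times\Ob$, there is therefore $\sigma>0$ such that
\[
\langle a,D^2\rho_0\rangle+\sigma^{-1}\langle aD\rho_0,D\rho_0\rangle>0\quad\text{on }\{\rho_0\ge-\sigma\},\qquad\forall\,a\in\ncal.
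\]
Put $s=\max\{\rho_0+\sigma,0\}\le\sigma$. The Hessian of the $C^4$ defining function $\rho_1=s^5-\sigma^5$ vanishes on the compact set $Z=\{s=0\}\subset\Omega$. Elsewhere it equals $5s^4(D^2\rho_0+4s^{-1}D\rho_0D\rho_0^T)$, so $\langle a,D^2\rho_1\rangle>0$. Choose $h\in C_c^\infty(\Omega)$ with $h\le0$, and with $D^2h=I$ near $Z$. For small $t>0$ we have $\langle a,D^2(\rho_1+th)\rangle>0$ on $\ncal\times\Ob$. Let $\rho$ be a large multiple of $\rho_1+th$.
\end{proof}

Extend $\rho$ and $\varphi$ to $\RR^n$ with comparable $C^4$ norms. Below, $C,C_0,K,R,r$ denote positive constants depending only on $n,\Omega,\|\varphi\|_{C^4}$ and the fixed objects $G,\rho,A_0,a_0$. The value of $C$ may change from line to line.

Given $x_0\in\partial\Omega$, a translation and an element of $G$ produce \emph{adapted coordinates}, in which $x_0=0$ and $D\rho(0)=|D\rho(0)|e_n$. This change preserves \eqref{eq:bvp} and \eqref{eq:rho}. In adapted coordinates, set $b:=|x|^2-3\rho$. Then on $\Ob$,
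\begin{equation}\label{eq:b}
|x|^2\le b\le C|x|,\qquad\langle a,D^2b\rangle\le-1,\quad\forall\,a\in\ncal.
\end{equation}

\section{Uniform estimate and maximum principle}\label{sec:max}

For each $x\in\Omega$ choose a normal $a_x$ at $D^2u(x)$, and set $Lf(x):=\langle a_x,D^2f(x)\rangle$. No regularity of $x\mapsto a_x$ is needed. We use only that $Lf\le0$ at an interior maximum of $f$.

\begin{lemma}\label{lem:C0}
We have $|u-\varphi|\le C_0|\rho|$ on $\Ob$. Consequently $D(u-\varphi)=\theta D\rho$ on $\partial\Omega$, for a function $\theta$ with $|\theta|\le C_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:elementary} and \eqref{eq:support}, $Lu\le|A_0|$ and $\langle a_0,D^2u\rangle\ge-|A_0|$. So for large $C_0$, \eqref{eq:rho} gives
\[
L(\varphi-u+C_0\rho)>0,\qquad\langle a_0,D^2(u-\varphi+C_0\rho)\rangle>0.
\]
Thus neither of $\pm(u-\varphi)+C_0\rho$ has an interior maximum, and both vanish on $\partial\Omega$.
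\end{proof}

For a vector field $X$, write $Xf=\langle X,Df\rangle$.

\begin{lemma}\label{lem:max}
Let $\tau\in\RR^n$, $Q\in\mathfrak g$, and $X=\tau+Qx$. Let $f$ be either $Xu$ or $u_{\tau\tau}$. If $h\in C^2(\Ob)$ satisfies $Lh<0$ on $\Omega$ and $f\le h$ on $\partial\Omega$, then $f\le h$ on $\Ob$.
\end{lemma}

\begin{proof}
If $f=u_{\tau\tau}$, take $Q=0$. The flow $\Phi_t$ of $X$ consists of affine maps with linear part $e^{tQ}\in G$. Hence the Hessian of $u^t:=u\circ\Phi_t$ lies in $F$, and $L(u^t-u)\ge0$ by \eqref{eq:support}. For $t>0$ define, in the two respective cases,
\[
f^t:=\frac{u^t-u}{t}\qquad\text{or}\qquad f^t:=\frac{u^t+u^{-t}-2u}{t^2}.
\]
Then $L(f^t-h)>0$ wherever $f^t$ is defined, so $f^t-h$ has no local maximum. If the conclusion failed, there would be an open set $\Omega'\Subset\Omega$ with $\max_{\overline{\Omega'}}(f-h)>\max_{\partial\Omega'}(f-h)$. Since $f^t\to f$ uniformly on $\overline{\Omega'}$, the same would hold for $f^t$ with $t$ small, a contradiction.
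\end{proof}

\section{Tangential and mixed Hessian estimates}\label{sec:mixed}

\begin{proposition}\label{prop:mixed}
In adapted coordinates at any boundary point, $|D^2u(0)\tau|\le C$ for every unit vector $\tau\perp e_n$.
\end{proposition}

\begin{proof}
For $X=\tau+Qx$ with $Q\in\mathfrak g$, and any $C^2$ function $f$,
\begin{equation}\label{eq:DXf}
D(Xf)(0)=D^2f(0)\tau-Q\,Df(0).
\end{equation}
By \eqref{eq:Q}, choose $Q$ with $|Q|\le C$ such that $Q\,D\rho(0)$ is the component of $D^2\rho(0)\tau$ orthogonal to $e_n$. Then $X\rho(0)=0$ and $D(X\rho)(0)=\lambda D\rho(0)$ with $|\lambda|\le C$. Taylor's formula gives $|X\rho-\lambda\rho|\le C|x|^2$ on $\Ob$. So by Lemma \ref{lem:C0},
\[
|X(u-\varphi)|=|\theta\,X\rho|\le C|x|^2\qquad\text{on }\partial\Omega.
\]
By \eqref{eq:b}, for large $K$ Lemma \ref{lem:max} applies to the fields $\pm X$, with $h=\pm X\varphi+Kb$. Hence $|X(u-\varphi)|\le Kb\le C|x|$ on $\Ob$. This bounds the derivative of $X(u-\varphi)$ at $0$ in every inward direction, and so bounds its gradient there. Now apply \eqref{eq:DXf} to $f=u-\varphi$, and use Lemma \ref{lem:C0}.
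\end{proof}

\section{Normal Hessian estimate via a supporting hyperplane}\label{sec:normal}

\subsection{The estimate at an arbitrary boundary point}

\begin{proposition}\label{prop:normal}
There are constants $C,R$ such that $u_{nn}(0)\le C/\delta(R)$ in adapted coordinates at any boundary point.
\end{proposition}

\begin{proof}
Let $a$ be a normal at $D^2u(0)\in\partial F$, and put
\[
m:=\langle a,D^2u(0)\rangle,\qquad\eps:=\sqrt{a_{nn}}\in(0,1].
\]
No constant below depends on $a$, $m$ or $\eps$. Fix $r$ so small that, for $|x|\le r$, we have $|D\rho|\ge1/C$ and $\nu:=D\rho/|D\rho|\in V$. On this ball, use \eqref{eq:section} to rotate $a$ along with $\nu$:
\[
\hat a:=\gamma(\nu)\,a\,\gamma(\nu)^T,\qquad Mf:=\langle\hat a,D^2f\rangle.
\]
Then $\hat a(x)\in\ncal$, $\hat a(0)=a$, and $\|\hat a\|_{C^2}\le C$. By \eqref{eq:elementary}, \eqref{eq:support}, and the $G$-invariance of $F$,
\begin{equation}\label{eq:ahat}
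\langle\hat a\nu,\nu\rangle=\eps^2,\qquad|\hat a\nu|\le\eps,\qquad\langle\hat a,B\rangle\ge m\quad\forall\,B\in F.
\end{equation}

\step{1}{Choice of an affine function.}
Let $\ell$ be the affine function with $\ell(0)=\theta(0)$ for which
\[
q:=M\varphi+\ell\,M\rho
\]
has a critical point at $0$. Explicitly, $D\ell$ is the value at $0$ of $-(D(M\varphi)+\theta(0)D(M\rho))/M\rho$. Since $M\rho\ge1$ and $\varphi,\rho\in C^4$, both $\ell$ and $q$ have $C^2$ norm at most $C$.

The function $z=u-\varphi-\theta(0)\rho$ vanishes on $\partial\Omega$, and $Dz(0)=0$. Hence $z_{ij}(0)=0$ for $i,j<n$. For $i<n$ we have $|a_{in}|\le\eps$ by \eqref{eq:ahat}, and $|z_{in}(0)|\le C$ by Proposition \ref{prop:mixed}. Therefore
\[
m-q(0)=\langle a,D^2z(0)\rangle=\eps^2z_{nn}(0)+2\sum_{i<n}a_{in}z_{in}(0)\ge\eps^2u_{nn}(0)-C\eps.
\]
By Taylor's formula,
\begin{equation}\label{eq:q}
q\le m-\eps^2u_{nn}(0)+C\eps+C|x|^2\qquad\text{for }|x|\le r.
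\end{equation}

\step{2}{The barrier.}
Fix $K$ larger than the constant $C$ in \eqref{eq:q}, and so large that $\ell+1-Kr^2\le-C_0$ for $|x|\le r$. On the closure of $U:=\Omega\cap\{|x|<r\}$, define
\[
v:=\varphi+\zeta\rho,\qquad\zeta:=\ell+\eps-Kb.
\]
Then $|D\zeta|\le C$ and $|D^2v|\le R$. By the product rule,
\[
Mv=q-Kb\,M\rho+\eps\,M\rho+2\langle\hat aD\rho,D\zeta\rangle-K\rho\,Mb.
\]
On the right, the second term is at most $-K|x|^2$ by \eqref{eq:rho} and \eqref{eq:b}. The third and fourth are at most $C\eps$ by \eqref{eq:ahat}. The last is non-positive, since $\rho\le0$ and $Mb<0$. So \eqref{eq:q} gives
\begin{equation}\label{eq:Mv}
Mv\le m-\eps^2u_{nn}(0)+C\eps\qquad\text{on }U.
\end{equation}

\step{3}{The function $u-v$ has an interior maximum.}
On $\partial\Omega$ we have $v=u$. On the rest of $\partial U$ we have $|x|=r$, so $\zeta\le-C_0$, and $v\ge\varphi+C_0|\rho|\ge u$ by Lemma \ref{lem:C0}. Thus $u-v\le0$ on $\partial U$. On the other hand, $(u-v)(0)=0$ and $D(u-v)(0)=-\eps D\rho(0)$, so $u-v>0$ at the points $-te_n\in U$ for small $t>0$. Hence $u-v$ attains its maximum at some $y\in U$.

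\step{4}{Non-degeneracy.}
At $y$ we have $D^2v\ge D^2u$, so $D^2v\in F$. By \eqref{eq:nondeg}, $D^2v+\nu\nu^T-\delta I\in F$ there, with $\delta=\delta(R)$. Pair this matrix with $\hat a(y)$. By \eqref{eq:ahat} and \eqref{eq:Mv},
\[
m\le Mv(y)+\eps^2-\delta\le m-\eps^2u_{nn}(0)+C\eps-\delta.
\]
Therefore
\[
u_{nn}(0)\le\frac{C}{\eps}-\frac{\delta}{\eps^2}\le\frac{C^2}{4\delta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Propositions \ref{prop:mixed} and \ref{prop:normal} give $D^2u\le\Lambda I$ on $\partial\Omega$, with $\Lambda=C(1+1/\delta(R))$. Apply Lemma \ref{lem:max} to $f=u_{\tau\tau}$ and $h=\Lambda-t\rho$, for any unit vector $\tau$, and let $t\downarrow0$. This gives $D^2u\le\Lambda I$ on $\Ob$. Since $a_0>0$ and $D^2u\in F$,
\[
\lambda_{\min}(a_0)\,|\Lambda I-D^2u|\le\langle a_0,\Lambda I-D^2u\rangle\le\Lambda+|A_0|,
\]
which bounds $|D^2u|$. Lemma \ref{lem:C0} bounds $u$ on $\Ob$ and $Du$ on $\partial\Omega$. Integrating $D^2u$ along the segment to a nearest boundary point bounds $Du$ everywhere. Altogether,
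\begin{equation}\label{eq:final}
\|u\|_{C^2(\Ob)}\le C\bigl(1+1/\delta(R)\bigr).
\end{equation}
As $G,\rho,A_0,a_0$ and $\delta(\cdot)$ depend only on $F$ and $\Omega$, the theorem follows.\qed

\section{Existence and higher regularity}\label{sec:existence}

Corollary \ref{cor:existence} uses two classical theorems on uniformly elliptic equations.

\begin{itemize}
\item[(a)] (Evans--Krylov solvability \cite{K83,S}.) Let $f(B)=\min_{(a,m)\in\mathcal S}(\langle a,B\rangle-m)$, where $\mathcal S\subset\Sym^2(\RR^n)\times\RR$ is compact and non-empty, and each $a$ is positive definite. If $\partial\Omega$ and $\varphi$ are $C^3$, then $f(D^2u)=0$, $u|_{\partial\Omega}=\varphi$, has a solution in $C^{2,\alpha}(\Ob)$ for some $\alpha=\alpha(n,\Omega,\mathcal S)\in(0,1)$.
\item[(b)] (Schauder regularity \cite[\S11]{ADN}.) If $f\in C^3$, $Df>0$, and $\partial\Omega,\varphi$ are $C^5$, then every $C^{2,\alpha}(\Ob)$ solution of $f(D^2u)=0$, $u|_{\partial\Omega}=\varphi$, lies in $C^{4,\alpha}(\Ob)$.
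\end{itemize}

We reduce to (a) by the familiar device of discarding distant supporting hyperplanes, cf.\ \cite{W}.

\begin{proof}[Proof of Corollary \ref{cor:existence}]
For $k>|A_0|+1$, let $f_k(B)$ be the minimum of $\langle a,B-A\rangle$ over the compact set of pairs with $A\in\partial F$, $|A|\le k$, and $a$ a normal at $A$. Then $F_k=\{f_k\ge0\}$ is a convex, non-degenerate, $G$-invariant subequation containing $F$, and $\partial F_k=\{f_k=0\}$. By (a), problem \eqref{eq:bvp} for $F_k$ has a solution $u_k\in C^{2,\alpha_k}(\Ob)$.

The sets $F_k$ and $F$ agree on $\{|B|\le k\}$. Indeed, if $B\notin F$ and $|B|\le k$, the segment from $A_0+I\in\intr F$ to $B$ crosses $\partial F$ at some $A$ with $|A|\le k$. A normal $a$ at $A$ then satisfies $\langle a,B-A\rangle<0$.

The objects $G,\rho,A_0,a_0$ also serve for $F_k$, since enlarging $F$ shrinks $\ncal$. So $C$ and $R$ are unchanged, and for $k\ge R$ the same $\delta(R)$ works in \eqref{eq:nondeg}. Thus \eqref{eq:final} bounds $u_k$ independently of $k$. For large $k$ we get $|D^2u_k|<k$, and so $u=u_k$ solves \eqref{eq:bvp} for $F$.

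If $\tilde u$ is another solution, then $L(\tilde u-u+t\rho)>0$ for all $t>0$. Hence $\tilde u\le u$, and $\tilde u=u$ by symmetry.

Finally, suppose $\partial F$ is $C^3$. Since $I$ is transverse to $\partial F$, the function $f(B)=\max\{t:B-tI\in F\}$ is $C^3$ by the implicit function theorem. Its zero set is $\partial F$, and $Df(B)$ is the normal at $B-f(B)I$, which is positive definite. So (b) applies.
\end{proof}

\end{document}
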